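% Claude. Autonomous unpublished manuscript
\magnification=1200
\def\F{{\bf F}}
\def\x{{\bf x}}
\def\u{{\bf u}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\d{\delta}
\def\e{\epsilon}
\def\g{\gamma}
\def\s{\sigma}

\centerline{\bf The maximal number of rational points on the genus-changing
curves $x-ax^p=y^p$}
\bigskip

Let $K$ be a function field in one variable, of genus $\g$, over a finite or
algebraically closed field of characteristic $p>2$. For $a\in K\setminus K^p$,
let $C_a$ be the curve $x-ax^p=y^p$. It has absolute genus zero, while its genus
relative to $K$ is $(p-1)(p-2)/2$. Its point at infinity is not rational, and
$C_a(K)$ is a finite $\F_p$-vector space (see [V1]). Voloch ([V2], see also [AV])
found polynomials $a$ of degree about $(p-2)p^n$ for which $C_a$ has at least
$p^{2^n/2n}$ points over $\F_p(t)$ and at least $p^{2^n}$ points over
$\F_{p^{2n}}(t)$. Hence there is no bound depending only on $K$ and the genus.
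Concei\c c\~ao, Ulmer and Voloch [CUV] later reached the same conclusion for
smooth non-isotrivial curves, exhibiting far fewer points. The upper bounds for
$\sharp C_a(K)$ that we know of come from the heights of the points ([V1]) or,
for $p=3$, from the N\'eron-Severi lattice ([I]). They are exponential in
$\deg a$, which leaves a wide gap.

In this note we close the gap. We determine the order of growth of the largest
value of $\log\sharp C_a(K)$ for every $K$, and we prove an exact extremal bound
over $\bar\F_p(t)$. We also modify Voloch's construction so as to square his
lower bound over $\F_p(t)$. The upper bounds use the Wronskians of St\"ohr and
Voloch [SV].

Put $\theta=\log2/\log p$. Let $s(a)$ be the number of places $P$, over the
algebraic closure of the constant field, at which
$\ord_P(da)\equiv-1\pmod{p-1}$. These places are zeros or poles of $da$, so
$s(a)\le3\deg a+2\g$. If $a$ is a polynomial in $t$ of degree at most
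$(p-2)p^n+1$, then $s(a)\le p^n+1$ in the rational function field.

\proclaim Theorem. {\rm(i)} Let $K$ be a global field of characteristic $p>2$.
There are $c_1,c_2>0$, depending only on $K$, such that for all large $h$
$$\exp\Bigl(c_1{h^\theta\over\log h}\Bigr)\le
\max_{a\notin K^p,\ \deg a\le h}\sharp C_a(K)\le
\exp\Bigl(c_2{h^\theta\over\log h}\Bigr).$$
The upper bound holds for every $a\notin K^p$ with $s(a)\le h$. If the constant
field of $K$ is algebraically closed, the same statements hold with $h^\theta$ in
place of $h^\theta/\log h$.
\hfil\break
{\rm(ii)} Let $k$ be algebraically closed of characteristic $p>2$, let
$a\in k(t)\setminus k(t)^p$ and let $n\ge1$. If $s(a)\le p^n+1$, then
$\sharp C_a(k(t))\le p^{2^n}$.
\hfil\break
{\rm(iii)} Let $q=p^n$ and $a=\sum_{i=0}^{p-2}t^{iq+p-1-i}$. Then
$\deg a=(p-2)q+1$, $s(a)=q+1$ and $\sharp C_a(\F_q(t))=p^{2^n}$, so {\rm(ii)} is
sharp for all $p$ and $n$. Moreover $\sharp C_a(\F_p(t))=p^{N_n}$, where
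$N_n\ge2^n/n$ is the number of binary necklaces of length $n$.

{\it Proof:} Let $k$ be the algebraic closure of the constant field and let
$L=Kk$. Let $S$ be the set of places of $L$ counted by $s=s(a)$. A point of $C_a$
is determined by its $x$-coordinate, and the $x$-coordinates are the solutions of
$$dx=x^p\,da.\eqno(1)$$
Solutions that are independent over $\F_p$ are independent over $k$. Indeed, take
a shortest relation $\sum\alpha_ix_i=0$ with $\alpha_1=1$. Differentiating it and
taking $p$-th roots gives $\sum\alpha_i^{1/p}x_i=0$, so all $\alpha_i$ lie in
$\F_p$.

At a place $P$ of $L$, put $m=\ord_P(da)+1$. This is prime to $p$, and the
completion has a uniformizer $\tau$ for which $a-\tau^m$ is a $p$-th power. Put
$$v=\lceil-m/(p-1)\rceil,\qquad\rho=m+(p-1)v.$$
Then $\rho\ge0$, with equality exactly when $P\in S$. For almost all $P$ we have
$m=\rho=1$ and $v=0$. By (1), a solution $x\ne0$ satisfies
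$\ord x-1\le p\ord x+m-1$, so $\tau^{-v}x\in k[[\tau]]$. Thus the solutions lie in
the Riemann-Roch space of a divisor of degree $d=-\sum_Pv$. Summing
$\rho-1=(m-1)+(p-1)v$ over all $P$ gives
$$(p-1)d\le s+2\g-2.\eqno(2)$$

Let $V$ be any nonzero $\F_p$-space of solutions and let $r=\dim V$. Then
$r\le d+1$, so we may assume $s>0$. (For $\g=0$ this follows from (2).) Let
$\x\in L^r$ be a vector whose coordinates form a basis of $V$, and put
$\xi=\tau^{-v}\x$ at each place. The order of a vector will mean the least order
of its coordinates. Write $F$ for the coordinatewise $p$-th power. Write $D^{(i)}$
and $D_\tau^{(i)}$ for the Hasse derivatives with respect to $a$ and $\tau$. From
$x=y^p+ax^p$ we get
$$D^{(pi+1)}\x=FD^{(i)}\x,\qquad D^{(pi+l)}\x=0\quad(2\le l\le p-1).\eqno(3)$$
If $P\in S$, then $p$ does not divide $v$, and the coordinates of
$\tau^v(\xi-F\xi)$ are $p$-th powers. Hence $\xi=F\xi+\tau^\kappa F\zeta$, with
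$1\le\kappa\le p-1$ and $\zeta\in k[[\tau]]^r$. It follows that
$$D_\tau^{(pi)}\xi=FD_\tau^{(i)}\xi+\tau^\kappa FD_\tau^{(i)}\zeta
\qquad(P\in S).\eqno(4)$$

Call $i$ an {\it order} of $V$ if $D^{(i)}\x$ is not in the $L$-span of the
$D^{(l)}\x$, $l<i$. We use the following facts from [SV], \S1. There are $r$
orders $0=\e_0<\cdots<\e_{r-1}$. If $\mu_0<\cdots<\mu_{r-1}$ are the vanishing
orders at $P$ of the nonzero $k$-linear combinations of the coordinates of $\xi$,
then $\e_i\le\mu_i\le d$. If $\e$ is an order and ${\e\choose i}\not\equiv0\pmod
p$, then $i$ is an order.

For an integer $T\ge1$, let $E(T)$ be the set of orders less than $T$. Let $e(T)$
be their number and $\s(T)$ their sum. Let $U(T)\subset L^r$ be the span of the
$D^{(i)}\x$, $i<T$. The height of a subspace $U\subset L^r$ is
$H(U)=-\sum_P\ord_Pz$, where $z$ generates the top exterior power of $U$. We have
$H(U)\ge0$ and $H(FU)=pH(U)$, where $FU$ is the span of the image of $U$.

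By the chain rule, $D_\tau^{(i)}\xi$ equals $\tau^{-v}(da/d\tau)^iD^{(i)}\x$ plus
a combination of lower derivatives of $\x$. So the local Wronskian
$$w_P(T)=\bigwedge_{\e\in E(T)}D_\tau^{(\e)}\xi$$
equals $\tau^{-ve(T)}(da/d\tau)^{\s(T)}\bigwedge_{\e\in E(T)} D^{(\e)}\x$. Define
$\d(T)$ by
$$s\,\d(T)=\sum_P\ord w_P(T)=e(T)d+(2\g-2)\s(T)-H(U(T)).\eqno(5)$$
Since the vectors $D_\tau^{(i)}\xi$ are integral, $\ord w_P(T)$ is nonnegative and
nondecreasing in $T$. The same is therefore true of $\d(T)$.

\proclaim Lemma 1. For every $T\ge1$,
$$e(pT)-\d(pT)\le2e(T)-p\,\d(T)+2\g\,pT\,e(pT)/s.$$

{\it Proof:} Write $e,\s,\d,U$ for the values at $T$, and $e',\s',\d',U'$ for the
values at $pT$. By (3), the vectors $D^{(p\e+1)}\x$, $\e\in E(T)$, form a basis of
$FU\subset U'$. Let $M$ be the set of $i<pT$ such that $D^{(i)}\x$ is not in the
span of $FU$ and the lower derivatives of $\x$. Then $M$ has $e'-e$ elements, and
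by (3) they are all divisible by $p$. Let $\s_M$ be their sum, and let $z$
generate the top exterior power of $FU$. At each place $P$ we have
$$\tau^{-\ord z}z\wedge\bigwedge_{i\in M}D_\tau^{(i)}\xi=
\tau^{-\ord z-v(e'-e)}(da/d\tau)^{\s_M}\,z\wedge\bigwedge_{i\in M}D^{(i)}\x.$$
The left side is integral. For $P\in S$ its order is at least $e'-e$, because the
first term on the right of (4) is killed by wedging with $z$. Summing over $P$
gives
$$pH(U)-H(U')+(e'-e)d+(2\g-2)\s_M\ge s(e'-e).$$
Eliminating the heights by (5) and then using (2), we find
$$s(\d'-p\d)\ge s(e'-2e)-(2\g-2)B,\qquad B=p\s+e+\s_M-\s'.$$
The integers $p\e+1$, $\e\in E(T)$, together with the elements of $M$, index a
basis of $U'$. Their sum is $B+\s'$. It is at least $\s'$, by the definition of
the orders, and it is at most $pTe'$. So $0\le B\le pTe'$, and the lemma follows.
\medskip

We now prove (ii), so $\g=0$. By (2), we have $s\ge2d$ and
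$d\le d_n=(p^n-1)/(p-1)$. We may assume $d>0$. Let $c(i)$ be the integer whose
digits in base $p$ are the binary digits of $i$. We claim that
$$e(c(i))-\d(c(i))\le i\qquad(i\ge1).$$
This is clear for $i=1$. Lemma 1 takes us from $i$ to $2i$. The monotonicity of
$\d$ takes us from $2i$ to $2i+1$, as $c(2i+1)=c(2i)+1$.

Let $\beta$ be the integer part of the largest value of $\d$. By (5),
$s\beta\le rd-2\sum\e_i$, and in particular $\beta<r$. Put $r'=r-\beta$. The claim
gives $e(c(i))\le i+\beta$, so $\e_{i+\beta}\ge c(i)$ for $0\le i<r'$. Therefore
$2d\beta\le(r'+\beta)d-2\sum_{i<r'}c(i)$, and so
$$\beta\le\sum_{i=0}^{r'-1}\Bigl(1-{2c(i)\over d_n}\Bigr).$$
For $i<2^n$ we have $c(i)+c(2^n-1-i)=d_n$. So the terms $1-2c(i)/d_n$ with $i<2^n$
add up to zero, and each is at least $-1$. Those with $i\ge2^n$ are at most $-1$.
Whether or not $r'\le2^n$, the displayed sum is thus at most $2^n-r'$. Hence
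$r\le2^n$, which proves (ii).

For (iii) we follow the construction of [V2], with $\Pi=t^q-t$ in place of
$t^{q+1}-1$. We have $a=\Pi^{p-1}-t^{(p-1)q}$ and $da=\Pi^{p-2}dt$, so
$S={\bf P}^1(\F_q)$. For $x=f/\Pi$, equation (1) reads $f+\Pi f'=f^p$. Let $I$ be
the set of integers $0\le i<q$ whose $n$ digits in base $p$ are all $0$ or $1$.
Let $\phi$ be the permutation of $I$ that moves the lowest digit to the top. The
operator $f\mapsto f+\Pi f'$ sends $t^i$ to $t^{p\phi(i)}$ for $i\in I$. So
$f=\sum_{i\in I}\alpha_it^i$ is a solution exactly when
$\alpha_i=\alpha_{\phi(i)}^p$ for all $i$. An orbit of $\phi$ of length $l$
contributes a copy of $\F_{p^l}\subset\F_q$. This gives $p^{2^n}$ points over
$\F_q(t)$, and by (ii) there are no others. Those defined over $\F_p(t)$ are the
ones for which $\alpha_i$ lies in $\F_p$ and is constant on orbits. There are
$N_n$ orbits, which proves (iii).

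For the lower bounds in (i), fix $t\in K\setminus K^p$. The element $a$ of (iii)
is not in $K^p$, and its degree in $K$ is $((p-2)p^n+1)\deg t$. Take the largest
$n$ for which this is at most $h$. Then $2^n\gg h^\theta$ and $n\ll\log h$, as
required.

It remains to prove the upper bounds in (i), so $\g$ is again arbitrary. The
factor $\log h$ will come from the fact that $V$ has fewer orders when all its
elements vanish to high order at one place. To see this we study the digits of
the orders.

\proclaim Lemma 2. All but at most $2\d(pT)$ elements of $E(pT)$ have the form
$p\e$ or $p\e+1$ with $\e\in E(T)$.

{\it Proof:} By (3), every order is congruent to $0$ or $1$ modulo $p$, and if
$pi+1$ is an order then so is $i$. So we only have to count the $i<T$ such that
$pi$ is an order and $i$ is not.

Choose $P\in S$ with $\ord w_P(pT)\le\d(pT)$, and let
$J=\{\mu_0,\ldots,\mu_{r-1}\}$ be the set of vanishing orders at $P$. After a
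constant linear change, the coordinates of $\xi$ have orders $\mu_i$. Expanding
the minors then shows that
$$\ord w_P(pT)\ge\sum_{i<e(pT)}(\mu_i-\e_i).$$
So $\mu_i\ne\e_i$ for at most $\d(pT)$ of these indices, while $\mu_i\ge pT$ for
all the remaining indices $i\ge e(pT)$. Hence each of the sets $E(pT)\setminus J$
and $(J\cap[0,pT))\setminus E(pT)$ has at most $\d(pT)$ elements.

In the original coordinates write $\xi=\sum\u_i\tau^i$. Then $i\in J$ exactly when
$\u_i$ is independent of the preceding coefficients. By (4), $\u_{pi}=F\u_i$, so
$pi\in J$ implies $i\in J$. Thus, if $pi<pT$ is an order and $i$ is not, either
$pi$ lies in the first of our two sets or $i$ lies in the second.
\medskip

Let $\nu(i)$ be the number of consecutive digits $1$ at the low end of the base
$p$ expansion of $i$. Thus $\nu(pi)=0$ and $\nu(pi+1)=\nu(i)+1$.

\proclaim Lemma 3. Let $j\ge1$, and suppose that $\ord\xi\ge s/p^j$ at some place
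$Q$. Then at most $\d(T)+Te(T)/s$ elements $\e$ of $E(T)$ have $\nu(\e)\ge j$.

{\it Proof:} In the completion at $Q$, define operators $\Theta_i$ by
$$f\bigl(\tau(1+Z)^{1/m}\bigr)=\sum_i\Theta_i(f)Z^i.$$
As $p$ does not divide $m$, these are well defined. Each $\Theta_i$ multiplies
every power of $\tau$ by a constant, so it does not lower valuations. Also,
$\Theta_i$ equals $(\tau/m)^iD_\tau^{(i)}$ plus lower derivatives. The
substitution sends $\tau^m$ to $\tau^m(1+Z)$, and the coordinates of
$\x-\tau^mF\x$ are $p$-th powers. Hence $\Theta_{pi+1}\x=\tau^mF\Theta_i\x$.

The vectors $\xi_i=\tau^{-v}\Theta_i\x$ therefore satisfy $\ord\xi_i\ge s/p^j$ and
$\xi_{pi+1}=\tau^\rho F\xi_i$. Consequently $\ord\xi_i\ge s$ whenever
$\nu(i)\ge j$. Now
$$w_Q(T)=(m/\tau)^{\s(T)}\bigwedge_{\e\in E(T)}\xi_\e.$$
The lemma follows from $\ord w_Q(T)\le s\,\d(T)$ and $\s(T)\le Te(T)$.

\proclaim Lemma 4. We always have $r\ll s^\theta$. Under the hypothesis of
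Lemma 3, we have $e(p^l)\ll(2-2^{-j}/6)^l$ for all $l\ge0$. The implied constants
depend only on $p$ and $\g$.

{\it Proof:} We treat both statements together by allowing $j=\infty$. In that
case $2^{-j}=0$, no hypothesis is made, and the conclusion of Lemma 3 is trivial.
Put
$$e_l=e(p^l),\qquad\d_l=\d(p^l),\qquad\eta_l=(2\g+1)p^l/s,\qquad
\lambda=2-2^{-j}/6.$$
If $\eta_0>1/14$, then $r$ is bounded by (2) and there is nothing to prove.
Otherwise let $l_0$ be the largest $l$ with $\eta_l\le1/14$. By (2) and (5), we
have $\d_l\le(1/2+\eta_l)e_l$. As $p\ge3$, Lemma 1 gives
$$e_l-\d_l\le2e_{l-1}-3\d_{l-1}+\eta_le_l.\eqno(6)$$

Give the integer $i$ the weight $\omega(i)=\max(1-2^{\nu(i)-j},0)$, and let $W_l$
be the total weight of $E(p^l)$. Then
$$\omega(pi)+\omega(pi+1)=\cases{2\omega(i)-2^{-j}&if $\nu(i)<j$,\cr
2\omega(i)-2^{-j}+1&if $\nu(i)\ge j$.\cr}$$
Since $0\le\omega\le1$, Lemmas 2 and 3 give
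$$W_l-2\d_l\le2W_{l-1}-2^{-j}e_{l-1}+\d_{l-1}+\eta_le_l.\eqno(7)$$
Put $\Phi_l=5e_l+W_l-7\d_l$. Adding five times (6) to (7), we get
$$\Phi_l\le2\Phi_{l-1}-2^{-j}e_{l-1}+6\eta_le_l.$$
For $l\le l_0$ we have $e_l\le\Phi_l\le6e_l$, and hence
$(1-6\eta_l)\Phi_l\le\lambda\Phi_{l-1}$ for $1\le l\le l_0$. Also $\Phi_0\le6$ and
$\sum_{l\le l_0}6\eta_l\le9/14$. It follows that $e_l\le17\lambda^l$ for
$l\le l_0$.

Finally, all orders are at most $d\ll p^{l_0}$. The least residue of an order
modulo $p^{l_0}$ is again an order, by the binomial criterion recalled above. So
$r\ll e_{l_0}\ll\lambda^{l_0}$. This covers the case $l>l_0$, and it gives
$r\ll2^{l_0}\ll s^\theta$.
\medskip

Lemma 4 proves the upper bound in (i) when the constant field is algebraically
closed. Suppose now that $K$ is global, and let $V$ be the space of all solutions
of (1) in $K$. From here on, implied constants depend only on $K$. We may assume
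that $s$ is large, so that $s>d$. Fix a place $Q$ of $L$, independently of $a$.
Let $N$ be the least integer with $p^N\ge s$, and put
$$V_j=\{x\in V:\ \ord_Q(\tau^{-v}x)\ge s/p^j\},\qquad0\le j\le N.$$
Then $0=V_0\subset V_1\subset\cdots\subset V_N$.

The place of $K$ below $Q$ has a finite residue field. So, for any subspace of
$V$, the graded pieces of the filtration by $\ord_Q$ have bounded dimension over
$\F_p$. In particular $\dim V/V_N\ll1$. Likewise, $\dim V_j/V_{j-1}$ is at most a
constant times the number of vanishing orders $\mu_i$ of $V_j$ at $Q$ that are
less than $s/p^{j-1}$. Since $\mu_i\ge\e_i$, this number is at most
$e(p^{N-j+1})$, computed for $V_j$. Applying Lemma 4 to $V_j$, if it is nonzero,
we obtain
$$\dim V_j/V_{j-1}\ll2^{N-j}\exp\bigl(-(N-j)2^{-j}/12\bigr).$$
The terms with $j>N/2$ add up to $O(2^{N/2})$. With $u_j=2^{-j}N/24$, the other
terms add up to
$$O\Bigl({2^N\over N}\sum_ju_j\exp(-u_j)\Bigr).$$
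The last sum is bounded, because the $u_j$ form a geometric progression of ratio
$1/2$. Therefore $\dim V\ll2^N/N\ll s^\theta/\log s$. Since $s\le3\deg a+2\g$, the
proof of the theorem is complete.
\medskip

{Remarks:} 1. The upper bounds extend to all nontrivial forms of the additive
group. By Russell's theorem [R], such a form has an equation
$$y^{p^l}=x+a_1x^p+\cdots+a_Mx^{p^M},\qquad l\ge1,$$
and if $l$ is minimal then some $a_i$ is not in $K^p$. Let $m$ be the largest such
index and put $a=(-1)^ma_m$. Then the form has at most $p^{m-1}\sharp C_a(K)$
rational points, and so does any torsor under it.

To prove this, note that the $x$-coordinates form an $\F_p$-space $V$ and satisfy
$dx=-\sum_{i=1}^mx^{p^i}da_i$. We may assume that $V$ contains independent
elements $x_1,\ldots,x_{m-1}$. Let $z(x)$ be the Moore determinant with rows
$(x_1^{p^i},\ldots,x_{m-1}^{p^i},x^{p^i})$, $0\le i<m$. Only the first row has
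nonzero differential, and substituting for it gives $dz=z^p\,da$. So $z$ is a
linear map from $V$ to the solutions of (1). Its kernel is the span of
$x_1,\ldots,x_{m-1}$, and the bound follows.

2. Let $p=3$. Dividing the equation $Y^2=X^3+a(t)$ of a quasi-elliptic fibration
by $Y^3$ turns it into $C_a$, with $x=1/Y$ and $y=X/Y$. The set $S$ consists of
the places with fibre of type IV or IV$^*$. So a quasi-elliptic surface over
${\bf P}^1$ with a section and at most $3^n+1$ such fibres has Mordell-Weil group
of $3$-rank at most $2^n$, and this value is attained. The discriminant formula
(see [I]) gives only a bound linear in the number of these fibres.

3. We have not determined the best constants in (i). Nor do we know whether the
upper bound holds for all genus-changing curves of a fixed relative genus. The
proof above uses the group structure throughout.

\bigskip
\centerline{\bf References.}
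\bigskip
\noindent
[AV] D. Abramovich, J. F. Voloch, {\it Lang's conjectures, fibered powers, and
uniformity}, New York J. Math. {\bf 2} (1996) 20-34.
\medskip
\noindent
[CUV] R. Concei\c c\~ao, D. Ulmer, J. F. Voloch, {\it Unboundedness of the number
of rational points on curves over function fields}, New York J. Math. {\bf 18}
(2012) 291-293.
\medskip
\noindent
[I] H. Ito, {\it The Mordell-Weil groups of unirational quasi-elliptic surfaces in
characteristic 3}, Math. Z. {\bf 211} (1992) 1-39.
\medskip
\noindent
[R] P. Russell, {\it Forms of the affine line and its additive group}, Pacific J.
Math. {\bf 32} (1970) 527-539.
\medskip
\noindent
[SV] K.-O. St\"ohr, J. F. Voloch, {\it Weierstrass points and curves over finite
fields}, Proc. London Math. Soc. (3) {\bf 52} (1986) 1-19.
\medskip
\noindent
[V1] J. F. Voloch, {\it A diophantine problem on algebraic curves over function
fields of positive characteristic}, Bull. Soc. Math. France {\bf 119} (1991)
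121-126.
\medskip
\noindent
[V2] J. F. Voloch, {\it Curves that change genus can have arbitrarily many
rational points}, arXiv:alg-geom/9506009 (1995).

\end
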